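\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{tikz}
\usetikzlibrary{patterns}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fl}{\mathrm{Flags}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nw}{\lhd}

\newcommand{\mesh}[3]{%
\begin{tikzpicture}[scale=0.35, baseline=(current bounding box.center)]
\foreach \x/\y in {#3} \fill[pattern=north east lines] (\x,\y) rectangle +(1,1);
\draw (0.01,0.01) grid (#1+0.99,#1+0.99);
\foreach \x/\y in {#2} \filldraw (\x,\y) circle (6pt);
\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The number of Gorenstein Schubert varieties}
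\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the Gorenstein Schubert varieties in the complete flag variety
$\Fl(\CC^n)$, solving a problem posed by Woo and Yong in 2004. Treating Bruhat
covers as occurrences of a mesh pattern, we cut the indexing permutations into
levels and glue them back together. This leads to three functional equations
that determine the generating function and give its coefficients in polynomial
time. We show that the number of these varieties is
$16^n\exp(-(\kappa+o(1))\,n^{1/3}(\log n)^{2/3})$, where
$\kappa=3(\pi^2/2)^{1/3}$, and we find the next term in the exponent. We deduce
that the generating function satisfies no algebraic differential equation. In
contrast, the generating functions of the smooth and of the factorial Schubert
varieties are algebraic.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the number $g_n$ of permutations $w\in S_n$ whose
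Schubert variety $X_w\subseteq\Fl(\CC^n)$ is Gorenstein. Woo and
Yong~\cite{WY06} characterized these permutations, computed $g_n$ for $n\le 9$,
and asked for a combinatorial formula or a generating series
\cite[Problem~4]{WY06}. Whether there is a nice generating function was asked
again by \'Ulfarsson, in the survey of Abe and Billey~\cite[Question~6]{AB}.
Other problems from~\cite{WY06} have since been treated by Woo and
Yong~\cite{WY08}, by Li, Rietsch and Yang~\cite{LRY} and by Dou~\cite{Dou}. For
the enumeration we know of no earlier result beyond the nine original values,
which are also the only ones recorded in~\cite{OEIS}.

Table~\ref{tab:summary} compares our answer with what is known for stronger
conditions on the singularities. The smooth Schubert varieties were counted by
Haiman (unpublished; see B\'ona~\cite{Bona}), the factorial ones by
Bousquet-M\'elou and Butler~\cite{BMB}, and those defined by inclusions by
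Albert and Brignall~\cite{AlB}.

\begin{table}[ht]
\caption{Singularity properties and their generating functions}
\label{tab:summary}
\begin{tabular}{lll}
\hline\noalign{\smallskip}
$X_w$ is & The generating function is & Reference\\
\noalign{\smallskip}\hline\noalign{\smallskip}
smooth & algebraic & \cite{Bona}\\
factorial & algebraic & \cite{BMB}\\
defined by inclusions & algebraic & \cite{AlB}\\
Gorenstein & differentially transcendental &
Theorems \ref{thm:exact} and \ref{thm:trans}\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

We prove three results about $G(x)=1+\sum_{n\ge1}g_nx^n$. The first is a system
of functional equations that determines $G$ and gives $g_1,\dots,g_n$ in
$O(n^4)$ arithmetic operations (see Theorem~\ref{thm:exact}). The second is the
estimate
\[
g_n=16^n\exp\Bigl(-3\bigl(\tfrac12\pi^2n\bigr)^{1/3}
\bigl(\log n+\tfrac12\log\log n+O(1)\bigr)^{2/3}\Bigr)
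\]
(see Theorem~\ref{thm:asymp}). The growth rate $16$ is hard to see in the
initial values, since $g_9/g_8<7$. The third is that $G$ satisfies no algebraic
differential equation (see Theorem~\ref{thm:trans}). In particular $G$ is
neither algebraic nor D-finite, so it is not nice in any of the usual senses.

\'Ulfarsson~\cite{U} rewrote the Bruhat
restrictions in the Gorenstein criterion as empty rectangles in the diagram of
$w$, that is, as mesh patterns in the sense of Br\"and\'en and
Claesson~\cite{BC}. He also showed that such rectangles can often be exchanged
for adjacency conditions on positions and values. We use empty rectangles to
glue permutations together (Lemma~\ref{lem:glue}), which gives the functional
equations and the lower bound. We use a similar passage to adjacent positions and
values to encode a Gorenstein permutation by two words (Lemma~\ref{lem:adj}),
which gives the upper bound. The only geometric input is the criterion of Woo
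and Yong stated as Theorem~\ref{thm:WY}.

\section{Rankings of permutations}

\subsection{Covers as mesh patterns}
We identify a permutation $w$ with its diagram, the set of points $(i,w(i))$,
and regard any subset of the diagram as a permutation in its own right. For
points $p,q$ we write $p<q$ if $p$ is southwest of $q$. We write $p\nw q$, and
say that $p$ \emph{precedes} $q$, if $p$ is northwest of $q$. The words
\emph{comparable}, \emph{minimal}, \emph{maximal}, \emph{up-set},
\emph{down-set}, \emph{connected}, \emph{component} and \emph{isolated} always
refer to the partial order $<$. Pairwise incomparable points are always listed
in the order $\nw$. Note that the leftmost point is the first minimal point, the
highest point is the first maximal point, and
\begin{equation}\label{eq:extreme}
\text{leftmost point}\le\text{highest point},\qquad
\text{lowest point}\le\text{rightmost point}.
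\end{equation}
The \emph{dual} of $w$ is its reflection in the anti-diagonal. Duality reverses
$<$ and preserves $\nw$.

A \emph{cover} is a pair $p<q$ with no point inside the rectangle that they
span. In other words it is an occurrence of the mesh pattern
\[
\mesh{2}{1/1,2/2}{1/1}\,.
\]
We then call $q$ an \emph{upper cover} of $p$, and $p$ a \emph{lower cover} of
$q$. The points in positions $i<j$ form a cover exactly when
$w(i\leftrightarrow j)$ covers $w$ in the Bruhat order. The covers are thus the
edges of the graph studied in~\cite{BMB}.

\begin{definition}
A \emph{ranking} of $w$ is an integer valued function $r$ on its points such
that $r(q)=r(p)+1$ for every cover $p<q$. The points of rank $k$ form
\emph{level} $k$. We write $w_{\ge k}$ and $w_{\le k}$ for the sets of points of
rank at least $k$ and at most $k$.
\end{definition}

As in \cite{WY06} and \cite{U}, we index Schubert varieties so that the
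codimension of $X_w$ is the number of inversions of $w$. Woo and
Yong~\cite[Proposition~1 and Lemma~1]{WY06} show that $X_w$ is Gorenstein if and
only if there are integers $\alpha_1,\dots,\alpha_{n-1}$ such that
$\alpha_i+\dots+\alpha_{j-1}=1$ whenever $i<j$ and $w(i\leftrightarrow j)$
covers $w$. In terms of the partial sums of the $\alpha_i$ this reads as
follows.

\begin{theorem}[\cite{WY06}]\label{thm:WY}
The variety $X_w$ is Gorenstein if and only if $w$ has a ranking.
\end{theorem}

We call such permutations \emph{Gorenstein}.

\begin{example}
We name points by their values. The permutation $3124$ has the covers $3<4$,
$1<2$ and $2<4$. It has the ranking $0,-1,0,1$, read from left to right. The
permutation $31524$ has no ranking: the covers $3<5$ and $1<5$ force
$r(3)=r(1)$, while $3<4$ and $1<2<4$ force $r(3)=r(1)+1$.
\end{example}

If $p<q$ then $r(p)<r(q)$, so each level is a decreasing subsequence. A ranking
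restricts to a ranking of any up-set or down-set. A ranking of a connected
permutation is unique up to an additive constant. The next observation will be
used often.

\begin{lemma}\label{lem:side}
If a point $q$ is incomparable with every point of a connected set $C$, then $q$
precedes all of $C$ or follows all of $C$.
\end{lemma}

\begin{proof}
If $p$ and $p'$ are comparable, then $p\nw q\nw p'$ is impossible.
\end{proof}

In particular the components of $w$ are totally ordered by $\nw$, and $w$ is
their skew sum $w_1\ominus\dots\ominus w_k$. It is Gorenstein if and only if
every $w_i$ is.

\subsection{Adjacent points}
A ranking is defined by a condition on empty rectangles. We now derive from it a
condition on points that are adjacent in position or in value.

\begin{lemma}\label{lem:adj}
Every nonempty Gorenstein permutation has a ranking with image $\{1,\dots,h\}$,
for some $h$, such that $r(q)\le r(p)+1$ whenever the position or the value of
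$q$ is one more than that of $p$.
\end{lemma}

\begin{proof}
First let $w$ be connected, with any ranking $r$. The image of $r$ is an
interval. Taking inverses preserves $<$, so it is enough to consider adjacent
positions. If $p<q$, then this is a cover and we are done. So assume $p\nw q$.

If $p$ has an upper cover $q'$, then $q<q'$, so $r(q)<r(p)+1$. If $q$ has a
lower cover $p'$, then $p'<p$, so $r(q)=r(p')+1\le r(p)$. Otherwise $p$ is
higher than all points to its right and $q$ is lower than all points to its
left. Since $w$ is connected, some cover $p'<q'$ crosses the vertical line
between $p$ and $q$. Then $p'<p$ and $q<q'$, so $r(q)<r(q')=r(p')+1\le r(p)$.

For $w=w_1\ominus\dots\ominus w_k$, shift the rankings of the components so that
the rightmost point of $w_i$ and the leftmost point of $w_{i+1}$ have the same
rank. By~\eqref{eq:extreme}, the rank of the lowest point of $w_i$ is then at
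most the rank of the highest point of $w_{i+1}$. These are the only adjacent
pairs that meet two components. The image is still an interval, and we shift it
to start at $1$.
\end{proof}

\subsection{Gluing}
The next lemma attaches one permutation underneath another without creating new
covers.

\begin{lemma}\label{lem:glue}
Let $\sigma$ and $\tau$ be nonempty permutations. Identify the set $S$ of all
maximal points of $\tau$, in order, with a set of consecutive entries in the
list of minimal points of $\sigma$. There is exactly one permutation
$\sigma*\tau$ on $\sigma\cup\tau$ that restricts to $\sigma$ and to $\tau$ and
in which every cover lies in $\sigma$ or in $\tau$.

Its covers are exactly the covers of $\sigma$ and those of $\tau$. Its list of
minimal points is obtained from that of $\sigma$ by replacing $S$ with the
minimal points of $\tau$.
\end{lemma}

\begin{proof}
Throughout, $p\in\tau\setminus S$ and $q\in\sigma\setminus S$. In a permutation
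that restricts to $\sigma$ and $\tau$ we cannot have $q<p$, because $p<s$ for
some $s\in S$ and $s$ is minimal in $\sigma$.

The points of $S$ divide each axis into gaps. In each gap of the horizontal axis
put the points of $\sigma$ to the left of those of $\tau$. In each gap of the
vertical axis put the points of $\sigma$ lower than those of $\tau$. We claim
that if $p<q$ in the resulting permutation, then the rectangle spanned by $p$
and $q$ contains a point of $S$.

By construction some $s\in S$ lies between $p$ and $q$ in position, and some
$s'\in S$ lies between them in value. Assume that neither is in the rectangle.
Since $s$ and $s'$ are then distinct and incomparable, there are two cases.
\begin{enumerate}
\item The point $s$ is higher than $q$, and $s'$ is to the right of $q$. Then
$s\nw q\nw s'$ and $p<s,s'$. Choose a minimal point $m\le q$ of $\sigma$.
Lemma~\ref{lem:side} gives $s\nw m\nw s'$. Hence $m\in S$ and $p<m<q$.
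\item The point $s$ is lower than $p$, and $s'$ is to the left of $p$. Then
$s'\nw p\nw s$ and $s,s'<q$. Choose $m\in S$ with $p<m$. Lemma~\ref{lem:side}
gives $s'\nw m\nw s$, and hence $m<q$.
\end{enumerate}
This proves the claim, and with it the existence of $\sigma*\tau$.

In any permutation with the required properties, a chain of covers from $p$ to
$q$ passes through $S$. So $p<q$ if and only if $p<s<q$ for some $s\in S$. If
$p$ and $q$ are incomparable, choose $s\in S$ with $p<s$. Then $s$ is
incomparable with $q$, and by Lemma~\ref{lem:side} we have $p\nw q$ if and only
if $s\nw q$. This proves uniqueness, and also the statement about minimal
points. Finally, $\sigma$ is an up-set and $\tau$ is a down-set, so their covers
remain covers.
\end{proof}

It follows that rankings of $\sigma$ and $\tau$ that agree on $S$ combine into a
ranking of $\sigma*\tau$.

\begin{example}
Gluing $\tau=12$ to the second minimal point of $\sigma=213$ gives $3124$.
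Gluing it to the first minimal point gives $2314$.
\end{example}

\subsection{Permutations with two levels}
For $a,b\ge0$ we use the Narayana numbers in the form
\[
N(a,b)=\frac1{a+1}\binom{a+b}{a}\binom{a+b+1}{a}.
\]
An \emph{$(a,b)$-layer} is a permutation together with a ranking that has $a$
points on level $0$, $b$ points on level $1$, and no other points.

\begin{lemma}\label{lem:layers}
There are $N(a,b)$ different $(a,b)$-layers. If $a,b\ge1$, then $N(a-1,b-1)$ of
them are connected. The numbers $M(a,b)$ of $(a,b)$-layers without isolated
points are given by
\begin{equation}\label{eq:M}
\sum_{a,b\ge0}M(a,b)u^av^b=\frac{2}{1+u+v+\sqrt{(1-u-v)^2-4uv}}.
\end{equation}
\end{lemma}

\begin{proof}
Let the levels be $p_1\nw\dots\nw p_a$ and $q_1\nw\dots\nw q_b$. Let $\lambda_i$
be the number of $q_j$ to the left of $p_i$, and let $\mu_i$ be the number of
$q_j$ higher than $p_i$. Placing the two decreasing sequences relative to each
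other amounts to choosing two weakly increasing sequences
$\lambda,\mu\in\{0,\dots,b\}^a$. We get a layer if and only if there is no
relation $q_j<p_i$, that is, if and only if $\lambda_i\le\mu_i$ for all $i$.
Such pairs are plane partitions in an $a\times b\times2$ box, and MacMahon's
formula gives $N(a,b)$.

We have $p_i<q_j$ exactly when $\lambda_i<j\le\mu_i$. So the layer is connected
if and only if $\lambda_1=0$, $\mu_a=b$ and $\lambda_{i+1}<\mu_i$ for $i<a$. The
last condition says that $(\lambda_2,\dots,\lambda_a)$ and
$(\mu_1-1,\dots,\mu_{a-1}-1)$ describe an $(a-1,b-1)$-layer.

A layer without isolated points is a skew sum of connected layers with
$a,b\ge1$. Thus the left side of~\eqref{eq:M} is $1/(1-P)$, where
$P=\frac12\bigl(1-u-v-\sqrt{(1-u-v)^2-4uv}\,\bigr)$ is the classical generating
function of the Narayana numbers.
\end{proof}

\section{The generating function of Gorenstein Schubert varieties}

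Let $w$ be a connected Gorenstein permutation with minimal points
$m_1\nw m_2\nw\cdots$, ranked so that $r(m_1)=0$. For $a\ge1$ we define three
sets $\cF_a\subseteq\cY_a\subseteq\cZ_a$ of such permutations:
\begin{itemize}
\item $w\in\cZ_a$ if $m_1,\dots,m_a$ exist and have rank $0$;
\item $w\in\cY_a$ if moreover $m_{a+1}$ does not exist or has positive rank;
\item $w\in\cF_a$ if moreover $m_{a+1}$ does not exist.
\end{itemize}
Let $F_a(x)$, $Y_a(x)$ and $Z_a(x)$ count these sets by the number of points,
and put
\[
F=\sum_{a\ge1}F_at^a,\qquad Y=\sum_{a\ge1}Y_at^a,\qquad Z=\sum_{a\ge1}Z_at^a.
\]
Every connected Gorenstein permutation is in $\cZ_1$, so $G=1/(1-Z_1)$.

\subsection{Removing minimal points}
Define a linear operator $\Phi$ on $t\,\ZZ[t][[x]]$, term by term, by
\begin{equation}\label{eq:Phi}
\Phi(x^nt^b)=\sum_{a\ge1}M(a,b)\,x^{n+a}t^a .
\end{equation}

\begin{proposition}\label{prop:FY}
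We have
\begin{align}
\frac{F-xt}{1+xt-F}&=\Phi\Bigl(\frac{F}{1-F}\Bigr),\label{eq:F}\\
\frac{Y-xt}{1+xt-F}&=\Phi\Bigl(\frac{Y+Z/t-Z_1}{1-F}\Bigr).\label{eq:Y}
\end{align}
\end{proposition}

\begin{proof}
Consider pairs $(w,A)$ in which $A$ is a nonempty initial segment of the list of
minimal points of $w$, every component of $w$ meets $A$, and $w$ has a ranking
$r$ that vanishes on $A$. This ranking is unique. Give the pair the weight
$x^{|w|}t^{|A|}$, and let $m$ be the first minimal point outside $A$. Call the
pair \emph{closed} if $m$ does not exist, \emph{strict} if it is closed or
$r(m)\ge1$, and \emph{weak} if it is closed or $r(m)\ge0$.

All components except the last lie in $\bigcup_a\cF_a$. If the last component
contains $j$ points of $A$, then the three conditions say that it lies in
$\cF_j$, in $\cY_j$, and in the disjoint union $\cY_j\cup\cZ_{j+1}$,
respectively. So the arguments of $\Phi$ in~\eqref{eq:F} and~\eqref{eq:Y} count
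closed pairs and weak pairs. The left sides count closed pairs and strict pairs
without isolated points.

Let $(w,A)$ be strict and without isolated points. Let $S$ be the set of upper
covers of points of $A$, and put $\tau=A\cup S$ and $\sigma=w\setminus A$. We
claim that for $s\in S$ all minimal points of $D=\{p: p\le s\}$ are in $A$. This
is clear if the pair is closed. Otherwise $m$ is minimal of rank at least $1$,
so it is incomparable with every other point of rank at most $1$. It is
therefore incomparable with all of $D$. The set $D$ is connected and meets $A$,
so it precedes $m$ by Lemma~\ref{lem:side}. This proves the claim, and shows
that $S$ precedes $m$.

A lower cover of $s$ has rank $0$, so by the claim it lies in $A$. Hence the
minimal points of $\sigma$ are those of $S$, followed by the minimal points of
$w$ outside $A$. Every component of $\sigma$ meets $S$. With the ranking $r-1$,
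the pair $(\sigma,S)$ is weak, and it is closed if and only if $(w,A)$ is. Also,
$\tau$ is a layer without isolated points, and every cover of $w$ lies in
$\sigma$ or in $\tau$. Thus $w=\sigma*\tau$.

Conversely, take a weak pair $(\sigma,S)$ and an $(a,|S|)$-layer $\tau$ without
isolated points, with level $0$ equal to $A$. By Lemma~\ref{lem:glue},
$(\sigma*\tau,A)$ is a strict pair without isolated points, and the construction
above recovers $(\sigma,S)$ and $\tau$ from it. Summing over the choices of
$\tau$ is the operator $\Phi$.
\end{proof}

\subsection{Cutting along a level}
It remains to count $\cZ_a\setminus\cY_a$. For $w\in\cZ_a$ let $L$ denote the
component of $w_{\ge0}$ that contains $m_1$. It is an up-set of $w$.

\begin{lemma}\label{lem:first}
Let $w\in\cZ_a$. Then $m_1,\dots,m_a$ are the first $a$ points of level $0$. The
set $L$ meets level $0$ in an initial segment that contains them. If this
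segment has only $a$ points, then $L=w$.
\end{lemma}

\begin{proof}
Any other point $q$ of level $0$ satisfies $q\ge m_j$ for some $j>a$, so
$m_a\nw q$ by Lemma~\ref{lem:side}. Since $L$ contains the leftmost point, it is
the first component of $w_{\ge0}$, and it meets level $0$ in an initial segment.
If this segment has at most $a$ points, then they are all minimal in $w$. In
that case no cover leaves $L$, so $L=w$.
\end{proof}

\begin{proposition}\label{prop:Z}
For $a\ge1$ we have
\begin{equation}\label{eq:Z}
Z_a=Y_a+\sum_{c\ge1}x^{-c}\bigl(F_cZ_{a+c}+Z_cF_{a+c}-F_cF_{a+c}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $w\in\cZ_a\setminus\cY_a$ and $A=\{m_1,\dots,m_a\}$. Then $m_{a+1}$ exists
and has rank at most $0$. Let $K$ be the component of $w_{\le0}$ that contains
it. This is a down-set of $w$. The points of $A$ are isolated in $w_{\le0}$, and
every component of $w_{\le0}$ contains a minimal point of $w$. So $K$ is the
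component that comes directly after $A$. Since $w$ is connected, some cover
leaves $K$, so $K$ meets level $0$. By Lemma~\ref{lem:first}, the set
\[
S=K\cap L
\]
consists of the points numbered $a+1,\dots,a+c$ on level $0$, for some $c\ge1$.
We say that $w$ has \emph{type I} if $S$ is the set of all maximal points of
$K$. We say that $w$ has \emph{type II} if $A\cup S$ is the set of all minimal
points of $L$.

\smallskip
\emph{Every $w$ has at least one type.} Suppose not. Choose a maximal point
$p\notin S$ of $K$ and a minimal point $q\notin A\cup S$ of $L$. If $r(p)<0$
then $p$ is maximal in $w$, and if $r(p)=0$ then $p$ lies in a component of
$w_{\ge0}$ other than $L$. In both cases $p$ is incomparable with all of $L$.
Dually, $q$ is incomparable with all of $K$. A minimal point $m_j\le q$ of $w$
is not in $K$. It is not in $A$ either, because $A\subseteq L$ and $q\notin A$
is minimal in $L$. Hence $j>a+1$. Lemma~\ref{lem:side} gives first
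$m_{a+1}\nw q$ and then $p\nw q$. So $m_1\nw p\nw q$ with $m_1,q\in L$, which
contradicts Lemma~\ref{lem:side}.

\smallskip
\emph{Type I.} The dual of $K$ is in $\cF_c$. Put
$\sigma=(w\setminus K)\cup S$, which is an up-set. The points of $K\setminus S$
have negative rank, so any cover that involves one of them lies in $K$. Thus
every cover lies in $\sigma$ or in $K$. Since $w$ is connected and
$S\subseteq L\subseteq\sigma$, it follows that $\sigma$ is connected. The
minimal points of $\sigma$ are those of $A\cup S$ and the minimal points of $w$
outside $A\cup K$. The latter follow $m_{a+1}$ and are incomparable with all of
$K$, so they follow $S$. Hence $\sigma\in\cZ_{a+c}$ and $w=\sigma*K$.

Conversely, take $\sigma\in\cZ_{a+c}$ and a permutation $K$ whose dual is in
$\cF_c$. Glue $K$ to the set $S$ of minimal points of $\sigma$ numbered
$a+1,\dots,a+c$. By Lemma~\ref{lem:glue} the result $w$ is in
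$\cZ_a\setminus\cY_a$, and $K$ is the component of $w_{\le0}$ containing
$m_{a+1}$. Since $w_{\ge0}=\sigma_{\ge0}$, Lemma~\ref{lem:first} applied to
$\sigma$ gives $K\cap L=S$. So for fixed $c$ the permutations of type I are
counted by $x^{-c}F_cZ_{a+c}$.

\smallskip
\emph{Type II.} Here $L\in\cF_{a+c}$. Put $\rho=(w\setminus L)\cup S$, which is
a down-set. A point of $L\setminus S$ has positive rank or lies in $A$, so any
cover that involves it lies in $L$. Thus every cover lies in $L$ or in $\rho$,
and $\rho$ is connected because $S\subseteq K\subseteq\rho$. The maximal points
of $\rho$ are those of $S$ and the maximal points of $w$ outside $L$. The latter
are incomparable with all of $L$, and $L$ contains the leftmost point, so they
follow $S$. Hence the dual of $\rho$ is in $\cZ_c$. The points of $A$ are
incomparable with all of $\rho$ and precede $S$, so they precede $\rho$.
Therefore $w$ is obtained, by the dual of Lemma~\ref{lem:glue}, by gluing $L$ to
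the first $a+c$ maximal points of $A\ominus\rho$.

Conversely, carry out this gluing with any $L\in\cF_{a+c}$, a decreasing
permutation $A$ with $a$ points, and any $\rho$ whose dual is in $\cZ_c$. Let
$S$ consist of the first $c$ maximal points of $\rho$. The result $w$ is
connected and has a ranking that vanishes on $A\cup S$, and $L$ is a component
of $w_{\ge0}$. The minimal points of $w$ are those of $A\ominus\rho$, so
$m_{a+1}$ is the leftmost point of $\rho$. By~\eqref{eq:extreme} we have
$m_{a+1}\le s$ for the first point $s$ of $S$. So $w\in\cZ_a\setminus\cY_a$ and
$s\in K$. The dual of Lemma~\ref{lem:first}, applied to $\rho$, now gives
$S\subseteq K$, and so $K\cap L=S$. For fixed $c$ the permutations of type II
are therefore counted by $x^{-c}Z_cF_{a+c}$.

\smallskip
\emph{Both types.} Let $w=\sigma*K$ have type I. If it also has type II, then
$L$ meets level $0$ in $A\cup S$. Lemma~\ref{lem:first} then gives $\sigma=L$,
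so $\sigma\in\cF_{a+c}$. Conversely, if $\sigma\in\cF_{a+c}$ then $\sigma=L$ and
$w$ has type II. These permutations are counted by $x^{-c}F_cF_{a+c}$, and
\eqref{eq:Z} follows by inclusion and exclusion.
\end{proof}

The two propositions together solve the problem of Woo and Yong.

\begin{theorem}\label{thm:exact}
The generating function of the Gorenstein Schubert varieties is
\[
G(x)=\frac{1}{1-Z_1(x)},
\]
where $F$, $Y$ and $Z$ are determined recursively by \eqref{eq:F},
\eqref{eq:Y} and \eqref{eq:Z}, and $\Phi$ is given by \eqref{eq:M} and
\eqref{eq:Phi}. The recursion yields $g_1,\dots,g_n$ in $O(n^4)$ arithmetic
operations.
\end{theorem}

\begin{proof}
Only the recursion needs to be explained. In each of $F$, $Y$ and $Z$, the
coefficient of $x^n$ is a linear combination of $t,\dots,t^n$. Suppose that all
coefficients of order less than $n$ in $x$ are known. Since $\Phi$ raises the
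order in $x$, equations \eqref{eq:F} and \eqref{eq:Y} give $[x^n]F$ and
$[x^n]Y$. For $c\ge2$ the series $F_c$ is divisible by $x^{c+1}$. So the only
unknown in the coefficient of $x^n$ on the right of~\eqref{eq:Z} is
$[x^n]Z_{a+1}$, and we obtain $[x^n]Z_a$ for $a=n,n-1,\dots,1$ in turn.
Altogether, including the quotients and the numbers $M(a,b)$, we compute
$O(n^2)$ coefficients, each as a sum of $O(n^2)$ products.
\end{proof}

\begin{example}
The recursion starts with
\begin{align*}
F&=xt+x^2t+x^3(2t+t^2)+x^4(6t+4t^2+t^3)+\cdots,\\
Y&=xt+x^2t+x^3(2t+t^2)+x^4(7t+4t^2+t^3)+\cdots,\\
Z&=xt+x^2t+x^3(3t+t^2)+x^4(13t+5t^2+t^3)+\cdots.
\end{align*}
The first difference between $F$ and $Y$ comes from $2314$. Continuing gives
Table~\ref{tab:values}, which agrees with the nine values found in~\cite{WY06}.
\end{example}

\begin{table}[ht]
\caption{The first values given by Theorem~\ref{thm:exact}}
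\label{tab:values}
\begin{tabular}{l*{10}{r}}
\hline\noalign{\smallskip}
$n$&1&2&3&4&5&6&7&8&9&10\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$[x^n]Z_1$&1&1&3&13&67&385&2386&15653&107431&765278\\
$g_n$&1&2&6&24&116&636&3807&24314&163311&1142657\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\section{The asymptotic number of Gorenstein Schubert varieties}

\subsection{Bounds in terms of Narayana numbers}
Counting graded posets one pair of levels at a time goes back to
Klarner~\cite{Kl}; see also Zhang~\cite{Zh}. For permutations it gives the
following bounds.

\begin{proposition}\label{prop:sandwich}
With both sums taken over all compositions $(a_1,\dots,a_h)$ of $n$,
\[
\sum\prod_{k=1}^{h-1}N(a_k-1,a_{k+1}-1)\ \le\ g_n\ \le\
\sum\prod_{k=1}^{h-1}N(a_k,a_{k+1}).
\]
\end{proposition}

\begin{proof}
On both sides the term with $h=1$ accounts for the decreasing permutation. For
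the lower bound let $h\ge2$, choose a connected $(a_k,a_{k+1})$-layer for each
$k<h$, and glue the layers from the top down with Lemma~\ref{lem:glue}. The
result is a connected Gorenstein permutation. Its ranking is unique up to a
shift, so it determines the composition and the layers.

For the upper bound, rank a Gorenstein permutation as in Lemma~\ref{lem:adj},
and let $a_k$ be the size of level $k$. By Lemma~\ref{lem:layers} it is enough
to recover the permutation from the layers formed by consecutive levels. Read
the ranks from left to right, and also from bottom to top. These two words
determine the permutation, because each level is decreasing. The layers
determine their restrictions to each alphabet $\{k,k+1\}$. In both words each
letter exceeds the previous one by at most $1$. The first letter of such a word
is the largest letter $k$ whose first occurrence is not preceded by any $k-1$.
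It can therefore be read off from the restrictions. We delete it and repeat.
\end{proof}

The last step is an instance of the lexicographic normal form for partially
commuting letters, due to Anisimov and Knuth~\cite{AK}.

For the rest of this section $n$ is large, and all implied constants are
absolute. Put
\[
H=\Bigl(\frac{4\pi^2n}{\log n}\Bigr)^{1/3},\qquad
\Lambda=\frac32\log\frac nH=\log n+\frac12\log\log n+O(1),
\]
and
\begin{equation}\label{eq:Psi}
\Psi=\min_{\ell>0}\Bigl(\frac{2\pi^2n}{\ell^2}+\Lambda\ell\Bigr)
=3\bigl(\tfrac12\pi^2n\bigr)^{1/3}\Lambda^{2/3}.
\end{equation}
The minimum is attained at $\ell_*=(4\pi^2n/\Lambda)^{1/3}\sim H$, and
$\Psi\sim\frac32H\log n$. We will show that both sums in
Proposition~\ref{prop:sandwich} are $16^ne^{-\Psi+O(H)}$.

\subsection{The lower bound}

\begin{lemma}\label{lem:stirling}
There is a constant $c>0$ such that for all $a,b\ge1$,
\[
N(a,b)\ge c\,a^{-2}\,4^{a+b}\exp\bigl(-2(\sqrt a-\sqrt b)^2\bigr).
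\]
\end{lemma}

\begin{proof}
We have $N(a,b)\ge\binom{a+b}{a}^2/(a+1)$. Put $\xi=|a-b|/(a+b)$. By Stirling's
formula, $\binom{a+b}a$ is at least a positive constant times
\[
a^{-1/2}\,2^{a+b}\exp\Bigl(-(a+b)\int_0^\xi\operatorname{artanh}y\,dy\Bigr).
\]
Since $\operatorname{artanh}y\le\sinh(\operatorname{artanh}y)=y/\sqrt{1-y^2}$,
the integral is at most $1-\sqrt{1-\xi^2}=(\sqrt a-\sqrt b)^2/(a+b)$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $g_n\ge16^ne^{-\Psi-O(H)}$.
\end{proposition}

\begin{proof}
Let $h=\lfloor\ell_*\rfloor$ and $n'=n-h$. By Proposition~\ref{prop:sandwich},
$g_n$ is at least the sum of $\prod_{k<h}N(a_k,a_{k+1})$ over the compositions
$(a_1,\dots,a_h)$ of $n'$. Put $a_0=a_{h+1}=0$. Lemma~\ref{lem:stirling} and the
inequality $4^{-a_1-a_h}\ge e^{-2a_1-2a_h}$ give
\begin{equation}\label{eq:term}
\prod_{k=1}^{h-1}N(a_k,a_{k+1})\ge16^ne^{-O(H)}
\exp\Bigl(-2\sum_{k=0}^{h}(\sqrt{a_{k+1}}-\sqrt{a_k})^2\Bigr)
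\prod_{k=1}^ha_k^{-2}.
\end{equation}
For $0\le k\le h+1$ let
\[
u_k=\sqrt{\frac{2n'}{h+1}}\,\sin\frac{\pi k}{h+1},\qquad\text{and let}\qquad
\omega=4\sin^2\frac{\pi}{2h+2}\le\frac{\pi^2}{(h+1)^2}.
\]
Then $\sum u_k^2=n'$. For $1\le k\le h$ we have
$2u_k-u_{k-1}-u_{k+1}=\omega u_k$ and $u_k^2\ge u_1^2\sim\frac12\log n$.

Fix integers $b_1,\dots,b_h$ with sum $n'$ and $|b_k-u_k^2|\le1$. We keep only
the compositions with $|a_k-b_k|\le u_k$ for all $k$. A convolution of symmetric
unimodal sequences is largest at its center, and $\sum(a_k-b_k)$ ranges over at
most $2n+1$ values under these inequalities. So at least $\prod_{k=1}^h
u_k/(2n+1)$ compositions are kept.

For each of them $a_k\le2u_k^2$ and $\sqrt{a_k}=u_k+\varepsilon_k$, where
$|\varepsilon_k|\le2$ and $\varepsilon_0=\varepsilon_{h+1}=0$. Summation by
parts, together with $\sum u_k\le\sqrt{hn}$, gives
\begin{align*}
\sum_{k=0}^{h}(\sqrt{a_{k+1}}-\sqrt{a_k})^2
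&=\omega n'+2\omega\sum_{k=1}^hu_k\varepsilon_k
+\sum_{k=0}^h(\varepsilon_{k+1}-\varepsilon_k)^2\\
&\le\frac{\pi^2n}{(h+1)^2}+O(H).
\end{align*}
Summing~\eqref{eq:term} over the compositions we have kept, we obtain
\[
g_n\ge16^n\exp\Bigl(-\frac{2\pi^2n}{(h+1)^2}-O(H)\Bigr)\prod_{k=1}^hu_k^{-3}.
\]
The inequality of arithmetic and geometric means gives
$\prod u_k^3\le(n/h)^{3h/2}=e^{\Lambda h+O(H)}$. Since $h\le\ell_*\le h+1$, the
result follows from~\eqref{eq:Psi}.
\end{proof}

\subsection{The upper bound}
For $|s|\le1/10$ and $a,b\ge1$ put
\[
T_s(a,b)=N(a,b)\Bigl(\frac{1+s}2\Bigr)^{2a}\Bigl(\frac{1-s}2\Bigr)^{2b}.
\]

\begin{lemma}\label{lem:rows}
There is a constant $C_0$ such that, with $R(a)=\min(3/4,\,C_0a^{-3/2})$, we
have $\sum_{b\ge1}T_s(a,b)\le R(a)$ for all $a\ge1$ and $|s|\le1/10$.
\end{lemma}

\begin{proof}
Put $\alpha=(1+s)/2$ and $\beta=1-\alpha$, so that $\alpha\beta\ge0.2475$. Then
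\[
T_s(a,b)=\frac{1}{(a+1)\alpha\beta}
\left[\binom{a+b}a\alpha^a\beta^b\right]
\left[\binom{a+b+1}a\alpha^{a+1}\beta^{b+1}\right].
\]
The first bracket is a term $P_a$ of a binomial distribution with $a+b$ trials,
so it is $O(a^{-1/2})$. It is also at most $1/2$. Indeed
$P_{a-1}P_{a+1}/P_a^2=ab/((a+1)(b+1))\ge1/4$, and so $P_{a-1}+P_{a+1}\ge P_a$.

The second bracket sums to $1$ over $b\ge-1$. This gives the bound
$O(a^{-3/2})$, and for $a\ge2$ the bound $1/(6\alpha\beta)<3/4$. For $a=1$ the
terms with $b=-1,0$ contribute $\alpha^2(1+2\beta)>0.4$ to that sum, and we get
the bound $0.6/(4\alpha\beta)<3/4$.
\end{proof}

We will let $s$ vary from level to level. The trigonometric weights below are of
the kind that arise for Dyck paths of bounded height, as in de Bruijn, Knuth and
Rice~\cite{dBKR}. Here they advance only on the large levels.

\begin{proposition}\label{prop:upper}
We have $g_n\le16^ne^{-\Psi+O(H)}$.
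\end{proposition}

\begin{proof}
A \emph{rule} assigns to each sequence $a_1,a_2,\dots$ of positive integers
numbers $s_0,s_1,\dots$ in $[-1/10,1/10]$, where $s_k$ depends only on
$a_1,\dots,a_k$. For a rule and a composition $(a_1,\dots,a_h)$ of $n$ put
\[
E=2\sum_{k=1}^ha_k\log\bigl((1+s_k)(1-s_{k-1})\bigr),\qquad
V=-\sum_{k=1}^h\log R(a_k).
\]
Since $(1+s_h)/2$ and $(1-s_0)/2$ are less than $1$, the definition of $T_s$
gives
\begin{equation}\label{eq:tilt}
16^{-n}\prod_{k=1}^{h-1}N(a_k,a_{k+1})\le\frac{e^{-E-V}}{R(a_h)}
\prod_{k=1}^{h-1}\frac{T_{s_k}(a_k,a_{k+1})}{R(a_k)}.
\end{equation}
For a fixed rule, the product on the right has sum at most $n^2$ over all
compositions of $n$. To see this, fix $h$ and $a_1$, drop the condition on the
sum of the parts, and sum over $a_h,a_{h-1},\dots,a_2$ in turn with
Lemma~\ref{lem:rows}. Moreover $1/R(a_h)=O(n^{3/2})$. By
Proposition~\ref{prop:sandwich} and~\eqref{eq:tilt}, it is now enough to give at
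most $n^2$ rules such that every composition satisfies
\begin{equation}\label{eq:goal}
E+V\ge\Psi-O(H)
\end{equation}
for at least one of them.

\smallskip
\emph{The rules.} One rule is $s_k=0$, for which $E=0$. The others are indexed
by integers $j$ and $m$ with $1\le j\le J=\lceil\log_2\log n\rceil$ and
$H/2\le m\le n$. Call a part \emph{large} if it is at least $d_j=8^{-j}n/H$, and
\emph{small} otherwise. Let $i_k$ be the number of large parts among
$a_1,\dots,a_k$, and put
\[
\eta=2^{-j},\quad\theta=\frac{\pi-2\eta}{m},\quad
\varphi_k=-\frac\pi2+\eta+\theta\min(m,i_k),\quad
s_k=\tan\theta\tan\varphi_k .
\]
Then $|s_k|\le2\theta/\eta=O((\log n)/H)$, so this is a rule. Suppose that a
composition has at most $m$ large parts. If $a_k$ is large, then
$\varphi_k=\varphi_{k-1}+\theta$ and
\begin{equation}\label{eq:large}
(1+s_k)(1-s_{k-1})=\frac{\cos\varphi_{k-1}}{\cos\theta\cos\varphi_k}\cdot
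\frac{\cos\varphi_k}{\cos\theta\cos\varphi_{k-1}}
=\frac1{\cos^2\theta}\ge e^{\theta^2}.
\end{equation}
If $a_k$ is small, then
\begin{equation}\label{eq:small}
(1+s_k)(1-s_{k-1})=1-s_k^2\ge e^{-8\theta^2/\eta^2}.
\end{equation}

\smallskip
\emph{Choosing a rule.} Fix a composition. If $V\ge\Psi$, then the zero rule
gives~\eqref{eq:goal}. So assume that $V<\Psi=O(H\log n)$. Each part contributes
at least $\log(4/3)$ to $V$, so $h=O(H\log n)$. Each part of size at least
$\sqrt n$ contributes at least $\frac34\log n-O(1)$, so there are $O(H)$ such
parts.

Let $m_j$ be the number of parts of size at least $d_j$. Since
$d_j\ge d_J\ge\sqrt n$, we have $m_j=O(H)$. The parts smaller than $d_j$ have
sum
\[
O(Hd_j+\sqrt n\,H\log n)=O(8^{-j}n).
\]
Let $E_j$ be the value of $E$ for the rule $(j,m)$ with
$m=\max(m_j,\lceil H/2\rceil)$. By \eqref{eq:large} and~\eqref{eq:small} there
is a constant $C_1$ such that
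\begin{equation}\label{eq:Ej}
E_j\ge2\theta^2n-O(\theta^24^j8^{-j}n)\ge\frac{2\pi^2n}{m^2}\,(1-C_12^{-j}).
\end{equation}
Fix a constant $j_0\ge1$ with $C_12^{-j_0}\le1/10$, and from now on let
$j_0\le j\le J$. If $m_j<H/2$ for some such $j$, then \eqref{eq:Ej} gives
$E_j\ge(1.8-o(1))H\log n>\Psi$, and \eqref{eq:goal} holds.

Otherwise $m=m_j$ for all such $j$. Choose the rule for which $E_j$ is largest,
and write this value as $E=2\pi^2n/\ell^2$ with $\ell>0$. Then \eqref{eq:Ej}
gives
\[
m_j\ge\ell\,(1-C_12^{-j})\qquad(j_0\le j\le J),
\]
and in particular $\ell=O(H)$. We bound $V$ from below using only the parts of
size at least $d_J$. Since $2^{-J}\log d_J\le1$, we get
\begin{align*}
V&\ge\frac32\Bigl(m_J\log d_J+\sum_{j=j_0}^{J-1}m_j\log8\Bigr)-O(H)\\
&\ge\frac32\,\ell\log d_{j_0}-O(H)=\Lambda\ell-O(H).
\end{align*}
Now \eqref{eq:goal} follows from~\eqref{eq:Psi}.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} give
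$\log g_n=n\log16-\Psi+O(H)$. An error of $O(H)$ in $\Psi$ corresponds to an
error of $O(1)$ in $\Lambda$, so we can state the result as follows.

\begin{theorem}\label{thm:asymp}
The number of Gorenstein Schubert varieties in $\Fl(\CC^n)$ is
\[
g_n=16^n\exp\Bigl(-3\bigl(\tfrac12\pi^2n\bigr)^{1/3}
\bigl(\log n+\tfrac12\log\log n+O(1)\bigr)^{2/3}\Bigr).
\]
In particular $g_n^{1/n}\to16$.
\end{theorem}

\section{Differential transcendence}

A formal power series $B(z)$ is \emph{differentially algebraic} if
$P(z,B,B',\dots,B^{(m)})=0$ for some nonzero polynomial $P$ over $\CC$.
Equivalently, the field $\CC(z,B,B',\dots)$ has finite transcendence degree over
$\CC$. Otherwise $B$ is \emph{differentially transcendental}. Algebraic series
and D-finite series are differentially algebraic.

We will study the divergent Taylor series of $G$ at its singularity $1/16$. The
proof of the next lemma uses the linearization of equations for rapidly growing
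series, in the manner of Bender~\cite{Be}. The logarithms prevent the linear
terms from cancelling.

\begin{lemma}\label{lem:trans}
Let $B=\sum_{k\ge0}b_kz^k$, where $b_k>0$ and
$b_k/b_{k-1}\sim c\,k^2/(\log k)^2$ for a constant $c>0$. Then $B$ is
differentially transcendental.
\end{lemma}

\begin{proof}
For fixed $K\ge1$ write $B=B_0+B_1$, where $B_1=\sum_{k\ge K}b_kz^k$. We first
show that for fixed $e\ge2$,
\begin{equation}\label{eq:conv}
[z^k]B_1^e=O(b_{k-K}).
\end{equation}
Put $t_i=b_ib_{k-i}$. For large $k$ the ratio
$t_{i+1}/t_i=(b_{i+1}/b_i)/(b_{k-i}/b_{k-i-1})$ is at most $1/2$ when
$i\le k/3$, and at most $2$ when $i\le k/2$. So $t_i\le2^{K-i}t_K$ for
$K\le i\le k/3$, and $t_i=O(2^{-k/6}t_K)$ for $k/3<i\le k/2$. By symmetry this
proves \eqref{eq:conv} for $e=2$. In particular $B_1^2$ is bounded
coefficientwise by a constant multiple of $B_1$, and the general case follows by
induction.

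Suppose that $B$ is differentially algebraic, and let $\delta=z\,d/dz$. For
$P\in\CC[z,y_0,\dots,y_m]$ write $P[B]=P(z,B,\delta B,\dots,\delta^mB)$. For
some $m$ there is a nonzero $P$ with $P[B]=0$. Choose one whose total degree $d$
in the $y_i$ is least, and put $P_i=\partial P/\partial y_i$. By minimality some
$P_i[B]$ is nonzero. Let $j_0$ be the exponent of one of its nonzero terms, and
fix $K>md+2j_0$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
0=P[B_0]+\sum_{i=0}^mP_i[B_0]\,\delta^iB_1+Q,
\end{equation}
where $Q$ is a finite linear combination of products
$z^j(\delta^{i_1}B_1)\cdots(\delta^{i_e}B_1)$ with $2\le e\le d$ and
$i_1,\dots,i_e\le m$.

We compare coefficients of $z^k$ for large $k$. The polynomial $P[B_0]$
contributes nothing. By~\eqref{eq:conv},
\[
[z^k]Q=O(k^{md}b_{k-K})=O(k^{md-K}b_k)=o(k^{-2j_0}b_k).
\]
The middle term of~\eqref{eq:taylor} contributes a finite sum
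$\sum_jp_j(k)b_{k-j}$, where
\[
p_j(k)=\sum_{i=0}^m(k-j)^i\,[z^j]P_i[B_0]
\]
is a polynomial in $k$. Since $P_i[B_0]\equiv P_i[B]$ modulo $z^K$, we have
$p_{j_0}\ne0$. Whenever $p_j\ne0$, the term $p_j(k)b_{k-j}$ is asymptotic to a
nonzero constant times
\[
k^{\deg p_j-2j}(\log k)^{2j}\,b_k .
\]
The powers of $\log k$ are distinct, so one of these terms dominates all the
others. The absolute value of the sum is therefore at least a positive constant
times $k^{-2j_0}b_k$. This contradicts~\eqref{eq:taylor}.
\end{proof}

\begin{theorem}\label{thm:trans}
The generating function $G(x)$ of the Gorenstein Schubert varieties is
differentially transcendental. In particular, the sequence $g_n$ satisfies no
linear recurrence with polynomial coefficients.
\end{theorem}

\begin{proof}
Put $\gamma_n=g_n/16^n$, with $g_0=1$. By Theorem~\ref{thm:asymp},
\[
\log\gamma_n=-(\kappa+o(1))\,n^{1/3}(\log n)^{2/3},\qquad
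\kappa=3(\pi^2/2)^{1/3}.
\]
So all the moments $\mu_k=\sum_n\gamma_nn^k$ are finite. The function
$A(z)=G(e^z/16)=\sum_n\gamma_ne^{nz}$ is infinitely differentiable on
$(-\infty,0]$, and its Taylor series at $0$ is $B=\sum_k\mu_kz^k/k!$.

Suppose that $G$ is differentially algebraic. Then finitely many of the series
$(x\,d/dx)^iG$ satisfy a nontrivial polynomial relation with constant
coefficients. The derivatives $A^{(i)}$ satisfy the same relation on
$(-\infty,0]$, and hence so do the formal series $B^{(i)}$. By
Lemma~\ref{lem:trans}, we have a contradiction once we show that
$\mu_k/\mu_{k-1}$ is asymptotic to a positive constant times
$\nu=k^3/(\log k)^2$.

Write $n=\lambda\nu$ and fix a small $\varepsilon>0$. Uniformly for
$\varepsilon\le\lambda\le1/\varepsilon$, as $k\to\infty$,
\[
\log(\gamma_nn^k)=k\bigl(\log\nu+\log\lambda-3^{2/3}\kappa\lambda^{1/3}+o(1)\bigr).
\]
For $\lambda<\varepsilon$ we have $\gamma_nn^k=O((\varepsilon\nu)^k)$. For
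$\lambda>1/\varepsilon$ and large $k$ we have
$\gamma_nn^k\le\nu^k\exp\bigl(k(\log\lambda-\kappa\lambda^{1/3})\bigr)
\le(\nu/\lambda)^k$. These two ranges contribute $O(\nu(\varepsilon\nu)^k)$ to
$\mu_k$, which is negligible when $\varepsilon$ is small enough. With
$C=\max_{\lambda>0}(\log\lambda-3^{2/3}\kappa\lambda^{1/3})$ we conclude that
\[
\log\mu_k=k\,(3\log k-2\log\log k+C+o(1)).
\]

By the Cauchy--Schwarz inequality, $\log\mu_k$ is convex in $k$. So for any
small $\varepsilon>0$ the difference $\log\mu_k-\log\mu_{k-1}$ lies between the
slopes of the chords over $[\lfloor(1-\varepsilon)k\rfloor,k]$ and
$[k,\lceil(1+\varepsilon)k\rceil]$. Both slopes are
$\log\nu+C+3+O(\varepsilon)+o(1)$. Hence $\mu_k/\mu_{k-1}\sim e^{C+3}\nu$, as
required.
\end{proof}

The permutations built for the lower bound in Proposition~\ref{prop:sandwich}
have all their maximal increasing subsequences of the same length, and every
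permutation with this property has a ranking. Theorems~\ref{thm:asymp}
and~\ref{thm:trans} therefore hold for these permutations as well.

We have not determined the term $O(1)$ in Theorem~\ref{thm:asymp}. It would also
be interesting to count the Gorenstein Schubert varieties in the other classical
types.

\end{document}
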